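\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Cs}{\ensuremath{\mathrm{C}^\ast}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}

\begin{document}

\title[A direct proof of saturation for corona actions]{A direct proof of saturation for coronas of absorbing \Cs-dynamics}
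\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article gives a short proof of a theorem of Li, Pagliero and Szab\'o. Let $\gamma$ be a strongly self-absorbing, unitarily regular action of a second-countable, locally compact group. The theorem says that a separably $\gamma$-stable action on a $\sigma$-unital, non-unital \Cs-algebra induces a $\gamma$-saturated action on the corona algebra. We write down the required embedding as a single series, whose terms are slowly varying embeddings into an infinite tensor product, weighted by a partition of unity. The argument needs no folding property, path algebras or order zero maps. A direct proof of the converse for stabilized actions is included.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This article is about the way in which tensorial absorption shows up in the corona algebra $\Q(A)=\M(A)/A$. Let $\D$ be a strongly self-absorbing \Cs-algebra \cite{TW07}. Farah \cite[Theorem C]{Far23} proved that if $A$ is the stabilization of a separable, unital, $\D$-stable \Cs-algebra, then every separable subalgebra of $\Q(A)$ commutes with a unital copy of $\D$. Farah and Szab\'o \cite{FS24} extended this to all $\sigma$-unital, non-unital, separably $\D$-stable algebras and found a converse for stable algebras.

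Li, Pagliero and Szab\'o \cite{LPS25} then replaced $\D$ by a strongly self-absorbing action $\gamma:G\curvearrowright\D$ of a second-countable, locally compact group. An action is called $\gamma$-saturated if the commuting copies of $\D$ can be chosen equivariantly; see Definition~\ref{def:saturated}. Our purpose is to give a simpler proof of their main result. We state it in its full form, which is \cite[Theorem 3.3, Corollary 4.2]{LPS25}.

\begin{theoremi}[Li--Pagliero--Szab\'o]\label{thm:A}
Let $\gamma:G\curvearrowright\D$ be a strongly self-absorbing action and $\alpha:G\curvearrowright A$ an action on a nonzero \Cs-algebra.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Assume that $\gamma$ is unitarily regular and that $A$ is $\sigma$-unital and non-unital. If $\alpha$ is separably $\gamma$-stable, then $(\Q(A),\alpha)$ is $\gamma$-saturated.
\item Assume that $A$ is separable. If $(\Q(\K\otimes A),\id_\K\otimes\alpha)$ is $\gamma$-saturated, then $\alpha$ is $\gamma$-stable.
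\end{enumerate}
In particular, if $\gamma$ is unitarily regular, $A$ is separable and $\alpha$ is conjugate to $\id_\K\otimes\alpha$, then $\alpha$ is $\gamma$-stable if and only if $(\Q(A),\alpha)$ is $\gamma$-saturated.
\end{theoremi}

The proof of (i) in \cite{LPS25} has three stages. First, two commuting order zero maps are used to map the join $\D^{(2)}$ of two copies of $\D$ into the corona. Second, $\D$ is mapped into the path algebra of $\D^{(2)}$. This rests on the $\gamma$-stability of the join \cite[Theorem 5.9]{Sza18b} and on an asymptotic form of the equivariant McDuff theorem \cite[Theorem 3.2]{Sza17}. Third, one returns from paths to the corona by the dynamical folding property \cite[Theorem B]{LPS25}. That property extends work of Manuilov--Thomsen \cite{MT04} and Phillips--Weaver \cite{PW07}, and its proof, which involves Michael's selection theorem, is the longest in that paper.

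We replace the three stages by one formula. After a routine reduction, $A=B\otimes\D^{\otimes\infty}$, and the embedding is
\[
d\longmapsto\sum_{n=1}^\infty p_n\otimes\theta_n(d)\pmod A .
\]
Here $(p_n)_n$ is a quasicentral, almost invariant partition of unity in $B$, and the $\theta_n:\D\to\D^{\otimes\infty}$ are asymptotically equivariant unital $*$-homomorphisms. The formula is multiplicative if $\theta_n$ varies slowly with $n$. It commutes with given multipliers if $\theta_n$ moves out to distant tensor factors fast enough. These two demands are compatible because the number of small steps needed to pass from one tensor factor to another does not depend on how far apart the factors are. The cocycle coming from $\gamma$-stability needs no separate treatment: it is added to the list of multipliers with which we have to commute. Beyond the simplicity of $\D$, all that we quote for (i) is that $\gamma$ has approximately $G$-inner half-flip and is strongly cocycle conjugate to $\gamma^{\otimes\infty}$. The folding property and the uniqueness theorem derived from it in \cite{LPS25} are neither used nor reproved here.

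The ingredients have clear precedents. Summing a slowly varying sequence of maps against a partition of unity is the device of \cite{MT04}. In our setting the maps are genuine homomorphisms and commute exactly with the weights, which reduces it to a one-line identity. Interpolation between commuting copies of $\D$ also underlies \cite{Far23,FS24,LPS25}. Connecting the half-flip to the identity by means of a commutator is a known trick; see \cite{TW07,DW09} and \cite[Section 3]{Sza18b}. What we add is the combination of these ideas through Proposition~\ref{prop:slow}, which makes the join and the folding step unnecessary. Part (ii) is deduced in \cite{LPS25} from \cite[Theorem 4.4]{FS24}. We prove it directly, by a condensed version of the property (T) argument of \cite{Far23,FS24}, which goes back to Wassermann \cite{Was91}.

\section{Preliminaries on strongly self-absorbing actions}

We begin with the definitions and with the two results of Szab\'o that will be quoted.

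\begin{notation}
We fix a second-countable, locally compact group $G$ and compact sets $K_1\subseteq K_2\subseteq\cdots$ with union $G$. Actions are point-norm continuous, except for those induced on multiplier, corona and sequence algebras, which keep the name of the original action. Tensor products are minimal, $\K$ denotes the compact operators, and $A_\infty=\ell^\infty(A)/c_0(A)$. Given an action $\alpha$, a compact set $K\subseteq G$ and $\e>0$, a unitary $w$ is \emph{$(K,\e)$-invariant} if $\|\alpha_g(w)-w\|\le\e$ for all $g\in K$.
\end{notation}

A \emph{cocycle conjugacy} $(\f,u):(A,\alpha)\to(B,\beta)$ is given by an isomorphism $\f:A\to B$ and a strictly continuous unitary $\beta$-cocycle $u:G\to\M(B)$ with $\f\circ\alpha_g=\Ad(u_g)\circ\beta_g\circ\f$ for all $g\in G$.

\begin{definition}[{see \cite[Definition 5.3]{Sza21}}]
An action $\gamma:G\curvearrowright\D$ on a separable unital \Cs-algebra is \emph{strongly self-absorbing} if there are a cocycle conjugacy $(\f,u):(\D,\gamma)\to(\D\otimes\D,\gamma\otimes\gamma)$ and unitaries $z_n\in\D\otimes\D$ such that $z_n(d\otimes\1)z_n^*\to\f(d)$ for all $d\in\D$, and $z_n(\gamma\otimes\gamma)_g(z_n)^*\to u_g$ uniformly on compact sets.

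An action $\alpha:G\curvearrowright A$ is \emph{$\gamma$-stable} if it is cocycle conjugate to $\alpha\otimes\gamma$. It is \emph{separably $\gamma$-stable} if each separable subset of $A$ lies in a separable invariant \Cs-subalgebra on which $\alpha$ is $\gamma$-stable.
\end{definition}

These are the actions called semi-strongly self-absorbing in \cite{Sza18a}; see \cite[Section 5]{Sza21}. The algebra $\D$ is simple and nuclear \cite{TW07}.

\begin{notation}
From now on $\gamma:G\curvearrowright\D$ is a strongly self-absorbing action. We write $E=\D^{\otimes\infty}$ and $\gamma^\infty=\gamma^{\otimes\infty}$, and we let $\iota_k:\D\to E$ be the inclusion of the $k$-th factor. The invariant subalgebra of $E$ generated by the factors with index $k>r$ is denoted by $E_{>r}$.
\end{notation}

\begin{theorem}[{see \cite[Theorem 4.6]{Sza18a}}]\label{thm:basic}
The following hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
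\item Given a finite set $F\subseteq\D$, a compact set $K\subseteq G$ and $\e>0$, there is a $(K,\e)$-invariant unitary $v\in\D\otimes\D$ with $\|v(d\otimes\1)v^*-\1\otimes d\|\le\e$ for all $d\in F$.
\item There are a cocycle conjugacy $(\f,u):(E,\gamma^\infty)\to(\D,\gamma)$ and unitaries $z_n\in\D$ with $z_n\gamma_g(z_n)^*\to u_g$ uniformly on compact sets.
\end{enumerate}
\end{theorem}

The next result is the equivariant McDuff theorem. It is needed only for the converse.

\begin{theorem}[{see \cite[Remark 1.11, Theorem 4.7]{Sza18a}}]\label{thm:mcduff}
An action $\alpha:G\curvearrowright A$ on a separable \Cs-algebra is $\gamma$-stable if there is an equivariant unital $*$-homomorphism $\D\to\M(A)_\infty\cap A'$.
\end{theorem}

\begin{definition}[{see \cite[Definition 2.17]{Sza18b}}]
An action on a unital \Cs-algebra is \emph{unitarily regular} if for each compact $K\subseteq G$ and $\e>0$ there is $\delta>0$ with the following property. For any two $(K,\delta)$-invariant unitaries $a$ and $b$, some norm-continuous path of $(K,\e)$-invariant unitaries joins $\1$ to $aba^*b^*$.
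\end{definition}

\begin{lemma}\label{lem:regular}
If $\gamma$ is unitarily regular, then so is $\gamma^\infty$.
\end{lemma}
\begin{proof}
Given $K$ and $\e$, let $\delta$ be the constant for $\gamma$ and $(K,\e/2)$. In the notation of Theorem~\ref{thm:basic}(ii), the isomorphism $\psi=\Ad(z_n^*)\circ\f:E\to\D$ satisfies
\[
\psi\circ\gamma^\infty_g=\Ad\big(z_n^*u_g\gamma_g(z_n)\big)\circ\gamma_g\circ\psi .
\]
For large $n$ we thus have $\|\psi\circ\gamma_g^\infty-\gamma_g\circ\psi\|\le\min(\delta,\e)/2$ for all $g\in K$. Then $\psi$ maps $(K,\delta/2)$-invariant unitaries to $(K,\delta)$-invariant ones, and $\psi^{-1}$ maps $(K,\e/2)$-invariant unitaries to $(K,\e)$-invariant ones. So $\delta/2$ works for $\gamma^\infty$ and $(K,\e)$.
\end{proof}

Lastly, we need Kasparov's quasicentral, almost invariant approximate units \cite[Lemma 1.4]{Kas88}. It matters to us that they can be found inside $\Cs(h)$ for a prescribed element $h$, so we repeat the usual convexity argument.

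\begin{lemma}\label{lem:Kasparov}
Let $\alpha:G\curvearrowright A$ be an action, $h\in A$ a strictly positive contraction and $(c_j)_j$ a sequence in $\M(A)$. There are positive elements $p_n\in\Cs(h)$, $n\ge1$, such that
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $p_np_m=0$ if $|n-m|\ge2$, and the sums $e_n=p_1+\dots+p_n$ are contractions forming an approximate unit of $A$;
\item $\sum_n\|[c_j,p_n]\|<\infty$ and $\sum_n\|\alpha_g(p_n)-p_n\|<\infty$ for all $j\geq1$ and $g\in G$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $0<t\le1$, let $\Omega_t$ consist of all $f(h)$, where $f:[0,1]\to[0,1]$ is continuous, vanishes near $0$ and equals $1$ on $[t,1]$. This set is convex and contains an approximate unit $(b_i)_i$ of $A$. Consider the linear map
\[
T_n:A\to C(K_n,A)\oplus A^{\oplus n},\qquad T_n(b)=\big(g\mapsto\alpha_g(b)-b,\ [c_1,b],\dots,[c_n,b]\big).
\]
The bounded sequence $(T_n(b_i))_i$ tends to zero strictly. For the first entry, this is because $\{\alpha_g^{-1}(x(g))\mid g\in K_n\}$ is compact for each $x\in C(K_n,A)$. It therefore tends to zero weakly, and by Hahn--Banach $\Omega_t$ contains an element $e$ with $\|T_n(e)\|\le2^{-n}$.

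Put $e_0=0$ and recursively choose such elements $e_n\in\Omega_{t_n}$, where $t_n\le1/n$ is so small that the function defining $e_{n-1}$ vanishes on $[0,t_n]$. Then $(e_n)_n$ is an approximate unit with $e_ne_{n-1}=e_{n-1}$, and $p_n=e_n-e_{n-1}$ satisfies (a) and (b).
\end{proof}

\section{Slowly varying embeddings}

The aim of this section is to construct the maps $\theta_n$ from the introduction and to explain how they are summed. We first move the first tensor factor of $E$ continuously to the second.

\begin{lemma}\label{lem:path}
Suppose that $\gamma$ is unitarily regular. Given a finite set $F\subseteq\D$, a compact set $K\subseteq G$ and $\e>0$, there is a path of $(K,\e)$-invariant unitaries in $E$ from $\1$ to a unitary $w$ with $\|w\iota_1(d)w^*-\iota_2(d)\|\le\e$ for all $d\in F$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:regular}, there is a constant $\delta\le\e/3$ that witnesses unitary regularity of $\gamma^\infty$ for $(K,\e)$. Take $v$ from Theorem~\ref{thm:basic}(i) for $(F,K,\delta)$. Let $a\in E$ be its copy in the factors $1,2$, and $b\in E$ its copy in the factors $1,3$. The commutator $w=ab^*a^*b$ is joined to $\1$ by a path of $(K,\e)$-invariant unitaries. For $d\in F$, successive conjugation by $b$, $a^*$, $b^*$ and $a$ acts as
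\[
\iota_1(d)\longmapsto\iota_3(d)\longmapsto\iota_3(d)\longmapsto\iota_1(d)\longmapsto\iota_2(d).
\]
The second step is exact, and each of the others has an error of at most $\delta$.
\end{proof}

The following proposition is the key step. The sequence $(r_n)_n$ in it may grow arbitrarily fast.

\begin{proposition}\label{prop:slow}
Suppose that $\gamma$ is unitarily regular. For every sequence $(r_n)_n$ of natural numbers, there are unital $*$-homomorphisms $\theta_n:\D\to E_{>r_n}$ such that
\[
\|\theta_{n+1}(d)-\theta_n(d)\|\to0\quad\text{and}\quad\|\gamma^\infty_g(\theta_n(d))-\theta_n(\gamma_g(d))\|\to0
\]
for all $d\in\D$ and $g\in G$.
\end{proposition}
\begin{proof}
Let $F_1\subseteq F_2\subseteq\cdots$ be finite sets of contractions whose union is dense in the unit ball of $\D$. For each $m$, take the path given by Lemma~\ref{lem:path} for $(F_m,K_m,1/m)$. Sample it at finitely many points, including both ends, so that consecutive unitaries differ by at most $1/m$. Writing these finite lists one after another gives a sequence $(w_n)_n$ of unitaries in $E$. Let $I_m$ be the interval of indices occupied by the $m$-th list.

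Now that the finite sets $I_m$ are fixed, choose $k_1<k_2<\cdots$ with $k_m>r_n$ for all $n\in I_m$. Let $\sigma_m:E\to E$ be the equivariant unital $*$-homomorphism that sends the factors $1,2,3,\dots$ to the factors $k_m,k_{m+1},k_{m+2},\dots$, and put
\[
\theta_n=\sigma_m\circ\Ad(w_n)\circ\iota_1,\qquad n\in I_m .
\]
The range of $\theta_n$ lies in $E_{>r_n}$. Since $w_n$ is $(K_m,1/m)$-invariant, we have $\|\gamma_g^\infty\circ\theta_n-\theta_n\circ\gamma_g\|\le2/m$ for $n\in I_m$ and $g\in K_m$.

If $n$ and $n+1$ both lie in $I_m$, then $\|\theta_{n+1}-\theta_n\|\le2/m$. If $n=\max I_m$, then $w_{n+1}=\1$, so
\[
\theta_{n+1}=\sigma_{m+1}\circ\iota_1=\iota_{k_{m+1}}=\sigma_m\circ\iota_2 .
\]
As $w_n$ is the endpoint of the $m$-th path, it follows that $\|\theta_{n+1}(d)-\theta_n(d)\|\le1/m$ for $d\in F_m$. The claim follows by density.
\end{proof}

In the next lemma (compare \cite[Lemma 3.1]{MT04}) and in the next section, we regard $B=B\otimes\1$ and $E=\1\otimes E$ as commuting subalgebras of $\M(B\otimes E)$.

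\begin{lemma}\label{lem:sums}
Let $B$ be a \Cs-algebra, and let $p_n\in B$ be positive elements satisfying condition \textup{(a)} of Lemma~\ref{lem:Kasparov}. The strictly convergent series $\Lambda(x)=\sum_np_nx_n$ defines a unital, $*$-preserving linear map $\Lambda:\ell^\infty(E)\to\M(B\otimes E)$. Moreover,
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $\Lambda(x)\in B\otimes E$ if $\|x_n\|\to0$;
\item $\Lambda(xy)-\Lambda(x)\Lambda(y)\in B\otimes E$ if $\|y_{n+1}-y_n\|\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For finitely many positive elements $q_n\in B$ with $\sum_nq_n\le\1$, we have
\begin{equation}\label{eq:bound}
\Big\|\sum_nq_nx_n\Big\|=\Big\|\sum_nq_n^{1/2}x_nq_n^{1/2}\Big\|\le\max_n\|x_n\|.
\end{equation}
Hence the partial sums of $\Lambda(x)$ are bounded. They become eventually constant after multiplication by any $e_k$, so they converge strictly. If $\|x_n\|\to0$, then they converge in norm by \eqref{eq:bound}, which gives (i).

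Since $\sum_mp_m=\1$ and $p_np_m=0$ for $|n-m|\ge2$, we have
\[
\Lambda(xy)-\Lambda(x)\Lambda(y)=\sum_{n,m}p_np_m\,x_n(y_n-y_m)=\sum_np_np_{n+1}(x_{n+1}-x_n)(y_{n+1}-y_n).
\]
The rearrangement is legitimate because all sums are finite after multiplication by $e_k$. As $0\le p_np_{n+1}\le p_n$, the last series converges in norm by \eqref{eq:bound} when $\|y_{n+1}-y_n\|\to0$. This gives (ii).
\end{proof}

\section{Saturation of the corona}

We can now prove part (i) of Theorem~\ref{thm:A}.

\begin{definition}[{see \cite[Definition 3.1]{LPS25}}]\label{def:saturated}
A possibly discontinuous action $\alpha$ on a unital \Cs-algebra $Q$ is \emph{$\gamma$-saturated} if, for each separable \Cs-subalgebra $C\subseteq Q$, there is an equivariant unital embedding $(\D,\gamma)\to(Q,\alpha)$ whose range commutes with $\alpha_g(C)$ for all $g\in G$.
\end{definition}

The range of an equivariant map is invariant, so it is enough that it commutes with $C$. Injectivity is automatic for $Q\neq0$, since $\D$ is simple.

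\begin{theorem}\label{thm:saturation}
Suppose that $\gamma$ is unitarily regular. If $\alpha:G\curvearrowright A$ is a separably $\gamma$-stable action on a $\sigma$-unital, non-unital \Cs-algebra, then $(\Q(A),\alpha)$ is $\gamma$-saturated.
\end{theorem}
\begin{proof}
Let $(c_j)_j$ be a sequence in $\M(A)$. We have to find an equivariant unital $*$-homomorphism $\D\to\Q(A)$ whose range commutes with the images of all $c_j$.

We first reduce to the separable case. Let $h\in A$ be strictly positive. Choose a separable invariant subalgebra $A_1\subseteq A$ on which $\alpha$ is $\gamma$-stable and which contains $h$ and all $c_jh$ and $hc_j$. Then $A_1$ is nondegenerate in $A$, and each $c_j$ multiplies $A_1$ into itself, because $hA_1$ and $A_1h$ are dense in $A_1$. Thus $c_j\in\M(A_1)\subseteq\M(A)$. This inclusion induces an equivariant unital $*$-homomorphism $\Q(A_1)\to\Q(A)$, so we may replace $A$ by $A_1$.

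Now $\alpha$ is cocycle conjugate to $\alpha\otimes\gamma$, and hence to $\alpha\otimes\gamma^\infty$ by Theorem~\ref{thm:basic}(ii). We may therefore assume that
\[
A=B\otimes E,\qquad\alpha_g=\Ad(u_g)\circ(\beta_g\otimes\gamma_g^\infty),
\]
for an action $\beta$ on a separable \Cs-algebra $B$ and a strictly continuous unitary cocycle $u$. In particular, $\alpha_g(x)=u_g\gamma^\infty_g(x)u_g^*$ for $x\in E$.

A strictly positive contraction in $B$ is strictly positive in $A$. So Lemma~\ref{lem:Kasparov}, applied to $\alpha$ and $(c_j)_j$, gives elements $p_n\in B$ satisfying (a) and (b). Put
\[
S_n=\{c_1,\dots,c_n\}\cup\{u_g\mid g\in K_n\}.
\]
Since $u$ is strictly continuous, $p_nS_n$ is a norm-compact subset of $A$. Choose $r_n$ such that all of its elements are within $2^{-n}$ of $B\otimes\D^{\otimes r_n}$. As $E_{>r_n}$ commutes with this subalgebra and with $p_n$, we get
\begin{equation}\label{eq:far}
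\|p_n[c,x]\|=\|[p_nc,x]\|\le2^{1-n}\|x\|,\qquad c\in S_n,\ x\in E_{>r_n}.
\end{equation}
Take $\theta_n:\D\to E_{>r_n}$ from Proposition~\ref{prop:slow} and define
\[
\Phi:\D\to\M(A),\qquad\Phi(d)=\sum_{n=1}^\infty p_n\theta_n(d).
\]
By Lemma~\ref{lem:sums}(ii), $\Phi$ is a unital $*$-homomorphism modulo $A$.

Fix $d\in\D$ and write $x_n=\theta_n(d)$. For each $j$ we have
\[
[c_j,\Phi(d)]=\sum_n[c_j,p_n]x_n+\sum_np_n[c_j,x_n].
\]
Both series converge absolutely in $A$, the first by (b) and the second by \eqref{eq:far}. So $\Phi(d)$ commutes with $c_j$ modulo $A$.

Finally, fix $g\in G$ and put $y_n=\gamma_g^\infty(x_n)\in E_{>r_n}$. Since $\alpha_g(x_n)-y_n=[u_g,y_n]u_g^*$, we have
\begin{align*}
\alpha_g(\Phi(d))-\Phi(\gamma_g(d))={}&\sum_n(\alpha_g(p_n)-p_n)\alpha_g(x_n)+\sum_np_n[u_g,y_n]u_g^*\\
&+\sum_np_n\big(y_n-\theta_n(\gamma_g(d))\big).
\end{align*}
The first two series converge absolutely in $A$, again by (b) and \eqref{eq:far}. The third belongs to $A$ by Proposition~\ref{prop:slow} and Lemma~\ref{lem:sums}(i). So $\Phi$ is equivariant modulo $A$, and the induced map $\D\to\Q(A)$ is as required.
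\end{proof}

\section{Concluding remarks: the converse}

It remains to prove part (ii) of Theorem~\ref{thm:A}, for which unitary regularity is not needed. Following \cite{Far23,FS24}, we use Kazhdan's property (T) for $\Gamma=\mathrm{SL}_3(\mathbb Z)$, in the following form \cite[Proposition 1.1.9, Section 1.7]{BHV08}. There are a finite set $S\subseteq\Gamma$ and $\kappa>0$ such that, for every unitary representation $\rho$ of $\Gamma$ and every vector $\zeta$,
\begin{equation}\label{eq:T}
\|\zeta-P_\rho\zeta\|\le\kappa\max_{s\in S}\|\rho(s)\zeta-\zeta\|,
\end{equation}
where $P_\rho$ is the projection onto the invariant vectors.

\begin{theorem}\label{thm:converse}
Let $\alpha:G\curvearrowright A$ be an action on a nonzero separable \Cs-algebra. If $(\Q(\K\otimes A),\id_\K\otimes\alpha)$ is $\gamma$-saturated, then $\alpha$ is $\gamma$-stable.
\end{theorem}
\begin{proof}
Since $\Gamma$ has arbitrarily large finite quotients, it has a sequence of pairwise inequivalent, finite-dimensional irreducible unitary representations $(\pi_n,H_n)$. Put $H=\bigoplus_nH_n$ and $\pi=\bigoplus_n\pi_n$, and identify $\K$ with $\K(H)$. Represent $A$ faithfully and nondegenerately on a Hilbert space $L$, so that $\M(\K\otimes A)$ acts on $H\otimes L$. For an orthonormal basis $(\e_i)_i$ of $H_n$, define the unit vector $\xi_n=(\dim H_n)^{-1/2}\sum_i\bar\e_i\otimes\e_i$ and the isometry
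\[
V_n:L\to\bar H_n\otimes H\otimes L,\qquad V_n\eta=\xi_n\otimes\eta .
\]
For $x\in\M(\K\otimes A)$, the operator $\Psi_n(x)=V_n^*(\1\otimes x)V_n$ is the average of the diagonal entries of $x$ with respect to $(\e_i)_i$. Hence $\Psi_n:\M(\K\otimes A)\to\M(A)$ is an equivariant, unital, completely positive map with $\Psi_n(\1\otimes a)=a$ for $a\in A$. The projections onto the $H_n$ tend to zero strongly, so
\begin{equation}\label{eq:compact}
\|(\1\otimes y)V_n\|\to0,\qquad y\in\K\otimes A.
\end{equation}
The sequence $(\Psi_n)_n$ thus induces an equivariant, unital, completely positive map $\Psi:\Q(\K\otimes A)\to\M(A)_\infty$.

Suppose that $x\in\M(\K\otimes A)$ commutes with $\pi(\Gamma)\otimes\1$ modulo $\K\otimes A$, so that $y_s=\Ad(\pi(s)\otimes\1)(x)-x\in\K\otimes A$ for $s\in S$. By Schur's lemma, $V_nV_n^*$ is the projection onto the invariant vectors of $\rho_n=\bar\pi_n\otimes\pi\otimes\1$. In particular, $(\rho_n(s)-\1)(\1\otimes x)V_n=(\1\otimes y_s)V_n$. Applying \eqref{eq:T} to the vectors $(\1\otimes x)V_n\eta$ and then using \eqref{eq:compact}, we get
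\[
\|(\1\otimes x)V_n-V_n\Psi_n(x)\|\le\kappa\max_{s\in S}\|(\1\otimes y_s)V_n\|\to0 .
\]
Multiplying on the left by $V_n^*(\1\otimes z)$ shows that $\|\Psi_n(zx)-\Psi_n(z)\Psi_n(x)\|\to0$ for every $z\in\M(\K\otimes A)$. Therefore $\Psi$ is a $*$-homomorphism on the relative commutant of the image of $\pi(\Gamma)\otimes\1$. This relative commutant contains the image of $\1\otimes A$.

By saturation, there is an equivariant unital embedding $\f:\D\to\Q(\K\otimes A)$ whose range commutes with the images of $\pi(\Gamma)\otimes\1$ and $\1\otimes A$. Then $\Psi\circ\f$ is an equivariant unital $*$-homomorphism $\D\to\M(A)_\infty\cap A'$, and $\alpha$ is $\gamma$-stable by Theorem~\ref{thm:mcduff}.
\end{proof}

Theorems~\ref{thm:saturation} and~\ref{thm:converse} are the two parts of Theorem~\ref{thm:A}. Its last assertion follows because a conjugacy of actions induces a conjugacy of the corona actions.

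\end{document}
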